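\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\Z{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}

\title{\bf Ramond superconformal blocks and instantons on ${\mathbb R}^4/\Z_2$\\
to all orders and in all sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum of the NSR algebra and a free fermion contains two commuting Virasoro
algebras. We derive a product formula for the three-point coefficients of all
their primary vectors, including the (NS,R,R) coefficients, for which only a
recursive algorithm was available. With this formula we prove that the $U(2)$
Nekrasov function with four flavours on ${\mathbb R}^4/\Z_2$ is an elementary
factor times a four-point block, for all $\Z_2$ charges and every first Chern
class. The lowest sectors give, to all orders, the relations for blocks with
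Ramond fields conjectured by Belavin and Mukhametzhanov.
\end{abstract}

\tableofcontents

\section{Introduction}

The AGT relation \cite{AGT}, proved in \cite{AFLT}, expresses Virasoro conformal
blocks as sums over pairs of Young diagrams. According to \cite{BF}, instantons
on ${\mathbb R}^4/\Z_2$ play the same role for the algebra
${\cal H}\oplus\hat{sl}(2)_2\oplus\text{NSR}$. This was tested for
Neveu--Schwarz (NS) blocks in \cite{BF,BBB} and for Whittaker limits of Ramond
(R) blocks in \cite{Ito}. Belavin and Mukhametzhanov \cite{BM} conjectured
formulae for the four-point blocks $\la\Phi RR\Phi\ra$ and $\la RRRR\ra$, in which
$\hat{sl}(2)_2$ blocks enter non-trivially. They checked them on two levels. Each
formula concerns one special value of the first Chern class.

A second approach uses the resolution of ${\mathbb R}^4/\Z_2$ \cite{BMT}. Its
algebraic counterpart \cite{BBFLT} is the embedding
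$\text{Vir}\oplus\text{Vir}\subset{\sf F}\oplus\text{NSR}$ of \cite{CPSS,La},
where ${\sf F}$ is a free fermion. The key quantities are the three-point
coefficients of the $\text{Vir}\oplus\text{Vir}$ primaries. In the NS sector their
factorized form \cite{BBFLT} was proved by Hadasz and Jask\'olski \cite{HJ} with
Selberg integrals. Schomerus and Suchanek \cite{SS} proposed the extension to the
R sector and tested it on the lowest primaries, and Bershtein and Shchechkin
\cite{BS} applied the decomposition of Ramond modules to Painlev\'e equations.
Recently Christian, Wang, Yin and Zhang \cite{CWYZ} reduced superconformal blocks
of any genus to Virasoro blocks and these coefficients. They note that the
(NS,R,R) coefficients have not been computed analytically, and obtain them by a
numerical recursion.

In this work we prove three statements.
\begin{itemize}
\item The three-point coefficients are given in all sectors, phases included, by
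the product formula (\ref{C}).
\item For all $\Z_2$ charges and every first Chern class, the orbifold partition
function is an elementary factor times a four-point block of
${\sf F}\oplus\text{NSR}$. This is formula (\ref{main}).
\item The relations of \cite{BM} hold to all orders, in the form (\ref{FRRF}),
(\ref{R0}), (\ref{R1}). They are the lowest cases of (\ref{main}). The sign
conventions are specified in Section 4.
\end{itemize}

We obtain the product formula by inserting the fermion into a three-point
function and treating it as a product of two degenerate fields. This is a version
of Teschner's argument \cite{Te}, used for the GKO coset by Bershtein, Feigin and
Trufanov \cite{BFT}. The same decomposition of the fermion appears in
\cite{Nagoya} for irregular NS modules. On the gauge theory side we must compare
the orbifold with its resolution. For flavours of a single $\Z_2$ charge such a
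comparison was conjectured in \cite{IMO} and proved by Ohkawa \cite{Oh}. The block
$\la RRRR\ra$ needs flavours of both charges, so we give a separate proof.

In the second section we write the orbifold partition function as a bilinear sum
of Virasoro blocks. In the third section we compute the three-point coefficients.
In the fourth section we compare the two sides. Appendix A contains the
wall-crossing argument and Appendix B some Ward identities.

Throughout, $\e_1=b$, $\e_2=b^{-1}$ and $Q=\e_1+\e_2$. The parameter $b$ and all
momenta are generic, and series in $q$ are formal.

\section{Instantons of $U(2)$ theory on ${\mathbb R}^4/\Z_2$ and on its resolution}

\subsection{Coloured diagrams and the partition function}

Let $\vec Y=(Y_1,Y_2)$ be a pair of Young diagrams with charges
$p=(p_1,p_2)\in\{0,1\}^2$, and put $a_1=P$, $a_2=-P$. The cell $(m,n)$ of $Y_i$,
with $m,n\ge0$, has weight $\phi=a_i+m\e_1+n\e_2$ and colour $p_i+m+n$ mod $2$.
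Let $n_0,n_1$ be the numbers of cells of each colour. With $t_k=e^{\e_k}$,
$W=\sum e^{a_i}$ and $V=\sum e^{\phi}$, put
\begin{equation}
T_{\vec Y}=\big[WV^*+t_1t_2W^*V-(1-t_1)(1-t_2)VV^*\big]^{\Z_2},
\end{equation}
and let $e(T_{\vec Y})$ be the product of its weights. For $u,u'\in\{0,1\}^2$ the
four flavours have masses and colours
\begin{equation}
(\mu_f,c_f)=(\lambda_2-\lambda_1,u_1),\ (\lambda_2+\lambda_1,u_2),\
(-\lambda_3-\lambda_4,u_1'),\ (-\lambda_3+\lambda_4,u_2').
\end{equation}
We write $|u|=u_1+u_2$. The partition function is
\begin{equation}\label{Z}
Z^{p}_{u,u'}(d|q)=(-1)^{d|u|}\sum_{n_1-n_0=d}\frac{q^{(n_0+n_1)/2}}{e(T_{\vec Y})}
\prod_{f=1}^4\ \prod_{\text{cells of colour }c_f}\Big(\phi+\frac Q2+\mu_f\Big).
\end{equation}
The integer $d$ fixes the first Chern class. Expression (\ref{Z}) is the function
of \cite{BM} with the bifundamental factors written out. That paper takes
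$d=0$ or $d=1$, depending on $p$.

For $m\in\Z$ let $\triangle_m$ be the set of pairs of positive half-odd numbers
$(r,r')$ such that $|m|-r-r'$ is positive and odd. Define
\begin{equation}
\ell_m(x)=\prod_{(r,r')\in\triangle_m}\big(x+\operatorname{sgn}(m)(r\e_1+r'\e_2)\big).
\end{equation}
Thus $\ell_0=\ell_{\pm1}=1$ and $\ell_{\pm2}(x)=x\pm Q/2$. There are
$\lfloor m^2/4\rfloor$ factors, so
\begin{equation}\label{refl}
\ell_{-m}(-x)=(-1)^{\lfloor m^2/4\rfloor}\ell_m(x).
\end{equation}
Below every momentum comes with a label $j\in\frac12\Z$, and we display only the
labels. For momenta $P_1,P_2,P_3$ with $j_1+j_2+j_3\in\Z$, and for a momentum $P$
with label $j$, put
\begin{align}
L(j_1,j_2,j_3)&=\prod_{s,t=\pm1}\ell_{j_2+sj_1+tj_3}(P_2+sP_1+tP_3),\\
N_j&=\ell_{2j}(2P+Q/2)\,\ell_{2j}(2P-Q/2).
\end{align}

\subsection{Torus fixed points on the resolved space}

Put $\nu=2d-|p|$. For a sign $\eta$ we attach to $\lambda_1,\dots,\lambda_4$ the
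labels
\begin{equation}\label{labels}
j_1=\eta\frac{u_2-u_1}2,\quad j_2=\eta\frac{\nu+|u|}2,\quad
j_3=-\eta\frac{\nu+|u'|}2,\quad j_4=\eta\frac{u_2'-u_1'}2,
\end{equation}
and we put $j_0=p_1-\eta\nu/2$. We choose $\eta$ so that
\begin{equation}\label{cond}
j_2-j_3\ge-1 .
\end{equation}
This is always possible, because $j_2-j_3$ is odd in $\eta$.

Let ${\cal M}^\zeta$ be the space of $\Z_2$-invariant ADHM data of dimensions
$(n_0,n_1)$ with stability parameter $\zeta=(\zeta_0,\zeta_1)$, and let $V_0,V_1$
be its tautological bundles. The terms of the sum in (\ref{Z}) with given
$n_0,n_1$ are the localization formula for
\begin{equation}\label{int}
\int_{{\cal M}^\zeta}\prod_{f=1}^4e\big(V_{c_f}\otimes e^{\mu_f+Q/2}\big)
\end{equation}
in the chamber $\zeta_0,\zeta_1>0$, where $V$ is generated by $W$. Let
$\zeta^\eta$ be a parameter with $\eta(\zeta_1-\zeta_0)=1$ and $\zeta_0+\zeta_1$
small and positive. We prove in Appendix A that, under condition (\ref{cond}),
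\emph{the integral (\ref{int}) has the same value at $\zeta^\eta$}.

We now use Nakajima's theorem \cite{Na}, see also \cite{Oh}. The space
${\cal M}^{\zeta^\eta}$ is the moduli space of framed torsion-free sheaves $E$ on
the orbifold compactification of $X=T^*{\mathbb P}^1$. Its tangent space is
${\rm Ext}^1(E,E(-\ell_\infty))$, and
$V_c=H^1(E\otimes{\cal O}(\eta c)(-\ell_\infty))$. The other cohomology groups
vanish. The two values of $\eta$ are related by exchanging the colours. The sign
of the twist can be read off in rank one with $p=0$ and $n_0=n_1=1$. There
stability at $\zeta^+$ requires a non-zero map $V_0\to V_1$, so that $V_1=t_k$ at
the fixed points.

The surface $X$ has two charts $k=1,2$, with weights
$(e_1,e_2)=(2\e_1,\e_2-\e_1)$ and $(\e_1-\e_2,2\e_2)$. In both $e_1+e_2=Q$ and
$e_1e_2=2(1-\e_k^2)$. The Euler characteristic of ${\cal O}(m)$ is
\[
\chi_m=\frac{t_1^m}{(1-t_1^2)(1-t_2/t_1)}+\frac{t_2^m}{(1-t_1/t_2)(1-t_2^2)},
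\]
and expanding it gives
\[
\Lambda_m:=\chi_{m\bmod2}-\chi_m
=(t_1t_2)^{-1/2}\sum_{(r,r')\in\triangle_m}(t_1^rt_2^{r'})^{\operatorname{sgn}m}.
\]
A fixed point is a sheaf $\bigoplus_ie^{a_i}I_i\otimes{\cal O}(m_i)$ with
$m_i\equiv p_i$ mod $2$. The ideal $I_i$ is given by a diagram in each chart, whose
character we call $K_i^{(k)}$. Localization on $X$ gives, as in \cite{BMT},
\begin{align}
V_c&=\sum_ie^{a_i}\Big(\Lambda_{m_i+\eta c}+\sum_kt_k^{m_i+\eta c}K_i^{(k)}\Big),
\label{Vc}\\
T&=t_1t_2\sum_{i,i'}e^{a_i-a_{i'}}\Lambda_{m_i-m_{i'}}+T^{(1)}+T^{(2)}.\label{Tres}
\end{align}
Here $T^{(k)}$ is the character for ${\mathbb R}^4$ with the weights of chart $k$
and with $a_i$ replaced by $a_i+m_i\e_k$.

Taking ranks in (\ref{Vc}) we find $m_1+m_2=\eta\nu$. So $m_{1,2}=\eta\nu/2\pm j$
with $j\in j_0+2\Z$, and
\[
\frac{n_0+n_1}2=\frac{\nu(\nu+2)}8+\frac{j^2}2+(\text{number of cells in both charts}).
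\]
For the four flavours the numbers $m_i+\eta c_f$ equal $\pm j$ plus
$j_2-j_1$, $j_2+j_1$, $-j_3-j_4$, $-j_3+j_4$ respectively. Hence the terms with
$\Lambda$ in (\ref{Vc}), (\ref{Tres}) contribute
\begin{equation}\label{blow}
\frac{\prod_{s,t}\ell_{j_2+sj_1+tj}(\lambda_2+s\lambda_1+tP)\,
\ell_{-j_3+sj_4+tj}(-\lambda_3+s\lambda_4+tP)}
{\ell_{2j}(Q/2+2P)\,\ell_{-2j}(Q/2-2P)}
=\pm\frac{L(j_1,j_2,j)L(j,j_3,j_4)}{N_j}.
\end{equation}
The sign comes from (\ref{refl}). It does not change under $j\to j+2$: the
exponent in (\ref{refl}) changes by $1\pm m$ under $m\to m\pm2$, and these changes
add up to an even number.

The sum over the diagrams of chart $k$ is the Nekrasov function on
${\mathbb R}^4$ with $P,\lambda_i$ replaced by $P+j\e_k$, $\lambda_i+j_i\e_k$. By
\cite{AGT,AFLT}, the Nekrasov function on ${\mathbb R}^4$ with the masses $\mu_f$
equals
\[
(1-q)^{2(Q/2+\lambda_2)(Q/2-\lambda_3)/e_1e_2}\,F(q).
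\]
Here $F=1+O(q)$ is the Virasoro block with central charge $1+6Q^2/e_1e_2$ and
weights $(Q^2/4-\lambda^2)/e_1e_2$. The momenta $\lambda_1,\dots,\lambda_4$ sit at
$\infty,1,q,0$, and $P$ is the internal momentum. Let $F_j^{(k)}$ be this block in
chart $k$, with the shifted momenta. The sum $\sum_k\e_k^n/(1-\e_k^2)$ equals
$1,0,-1$ for $n=0,1,2$. So the two exponents of $1-q$ add up to $U+j_2j_3$, where
\[
U=\Big(\frac Q2+\lambda_2\Big)\Big(\frac Q2-\lambda_3\Big).
\]
We have proved that
\begin{align}
Z^p_{u,u'}(d|q)&=\pm\,q^{\nu(\nu+2)/8}(1-q)^{U+j_2j_3}\,{\cal B}(q),\label{ZB}\\
{\cal B}(q)&=\sum_{j\in j_0+2\Z}q^{j^2/2}\,
\frac{L(j_1,j_2,j)L(j,j_3,j_4)}{N_j}\,F_j^{(1)}(q)F_j^{(2)}(q).\label{B}
\end{align}

\section{Algebra ${\sf F}\oplus\text{NSR}$ and its conformal blocks}

\subsection{Representations and vertex operators}

The NSR generators $L_n,G_r$ have Virasoro central charge $\frac32+3Q^2$ and
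satisfy $\{G_r,G_s\}=2L_{r+s}+(\frac12+Q^2)(r^2-\frac14)\delta_{r+s}$. The fermion
modes satisfy $\{f_r,f_s\}=\delta_{r+s}$, commute with $L_n$ and anticommute with
$G_r$. We denote by $L_n^f$ their Virasoro generators, of central charge
$\frac12$. The sector is labelled by $\sigma=0$ (NS) or $\sigma=1$ (R).

Put $\Delta(P)=Q^2/8-P^2/2$. In the NS sector the module $\pi_P$ is freely
generated by the negative modes from an even vector $v_0$ with $L_0=\Delta(P)$.
In the R sector it is freely generated from an even vector $v_{1/2}$ and an odd
vector $v_{-1/2}$, with $L_0=\Delta(P)+\frac1{16}$ and
\begin{equation}\label{top}
f_0v_j=\frac1{\sqrt2}\,v_{-j},\qquad G_0v_j=-2jP\,f_0v_j,\qquad j=\pm\tfrac12 .
\end{equation}
The usual tensor product with four ground states is the sum of this module and
its parity reverse.

The operators
\begin{equation}
L_n^{(k)}=\frac{L_n-(1+2\e_k^2)L_n^f+\e_k\sum_rf_{n-r}G_r}{1-\e_k^2},\qquad k=1,2,
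\end{equation}
form two commuting Virasoro algebras with the central charges of the two charts.
We use the following branching rule (\cite{BBFLT} for NS, \cite{BS} for R; see
also eqs.~(26), (27) of \cite{CWYZ}). The module $\pi_P$ is a direct sum of
irreducible Verma modules of $\text{Vir}\oplus\text{Vir}$, one for each
$j\in\Z+\sigma/2$. Their highest weight vectors $v_j$ have weights
\begin{equation}\label{wts}
\Delta_j^{(k)}=\frac{Q^2/4-(P+j\e_k)^2}{2(1-\e_k^2)},\qquad
\Delta_j^{(1)}+\Delta_j^{(2)}=\Delta(P)+\frac{j^2}2 .
\end{equation}
We write $v_j^*$ for the functional which extracts the coefficient of $v_j$.

Place modules $\pi_{P_1},\pi_{P_2},\pi_{P_3}$ at $\infty,1,0$, with
$\sigma_1+\sigma_2+\sigma_3$ even. A \emph{vertex operator} assigns linearly to
$\xi\in\pi_{P_2}$ a map $Y(\xi)$ from $\pi_{P_3}$ to the completion of $\pi_{P_1}$,
subject to the following Ward identities. For $X=T,G,f$ the matrix elements of
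\begin{equation}\label{ward}
X(z)Y(\xi),\qquad Y(X(z-1)\xi),\qquad(-1)^{|X||\xi|}\,Y(\xi)X(z)
\end{equation}
are the expansions of one function at $\infty$, $1$ and $0$. This function is
rational with poles at $0,1,\infty$ only, times $z^{\sigma_3/2}(z-1)^{\sigma_2/2}$
if $X$ is odd. The first two expansions are taken at $z>1$ and the third at
$0<z<1$, and the continuation goes through the upper half-plane. As usual, the
same identities then hold for normally ordered products of the currents.

Vertex operators form a two-dimensional space, with one operator of each parity.
Indeed, the modules are induced, so the standard reduction by Ward identities
(see \cite{HJS,Su} for NSR) identifies vertex operators with their lowest matrix
elements, subject only to the identities made of zero modes. For three NS modules
there are two such elements, one of them with $G_{-1/2}$, and no constraint. For
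two R modules there are four elements between ground states. The only constraint
moves $f_0$ from one Ramond module to the other, as in (\ref{W1}), (\ref{W2}), and
it leaves one free element of each parity.

By the Virasoro Ward identities, $Y$ is determined by the numbers
\begin{equation}
C(j_1,j_2,j_3)=\la v_{j_1}^*,Y(v_{j_2})v_{j_3}\ra ,
\end{equation}
which we now compute.

\subsection{The fermion as a product of two degenerate fields}

In the vacuum module the vector $f_{-1/2}|0\ra$ is primary for both Virasoro
algebras. Its weights $-(1+2\e_k^2)/2(1-\e_k^2)$ are given by (\ref{wts}) with
$P=Q/2$, $j=1$, and both are degenerate on level two. The product of the two
irreducible modules has dimension three on level two. The whole vacuum module also
has dimension three in weight $5/2$, with basis $f_{-5/2}|0\ra$,
$L_{-2}f_{-1/2}|0\ra$, $G_{-5/2}|0\ra$. Hence both singular vectors vanish.

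So $f(z)$ acts between the summands of $\pi_P$ as a multiple of the product of two
degenerate Virasoro fields. Their fusion rules allow only $j\to j\pm1$:
\begin{equation}\label{fv}
f(z)v_j=\sum_{s=\pm1}g_s(j)\,z^{sj}\,(v_{j+s}+\text{descendants}).
\end{equation}

Insert $f(z)$ into a three-point function of primaries. Near one of the three
points, with data $(P,j)$, the result has the form
\begin{equation}\label{exp}
\sum_{s=\pm1}c_s\,\varphi_s^{(1)}(z)\,\varphi_s^{(2)}(z),
\end{equation}
where $\varphi^{(k)}_\pm$ are the local solutions of the hypergeometric BPZ equation
\cite{BPZ} of the $k$-th algebra. Put
\[
\delta=\e_2-\e_1,\qquad x=\frac{P+j\e_1}{\delta},\qquad
\bar x=-\frac{P+j\e_2}{\delta}=-x-j .
\]
At $0$ or $1$ the exponent of $\varphi_s^{(1)}$ is $Q/2\delta-sx$, and that of
$\varphi_s^{(2)}$ is $-Q/2\delta-s\bar x$. At $\infty$ the constants
$\pm Q/2\delta$ are replaced by $\frac12\mp Q/\delta$.

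We continue (\ref{exp}) along the real axis, from $0$ to $1$ or from $1$ to
$\infty$. On this interval all local solutions are normalized as powers of $|z|$
or $|z-1|$ with coefficient one. One prime marks the data of the end point, and two
primes those of the remaining point. Gauss' formula reads
$\varphi_s^{(1)}=\sum_tA_{st}\varphi_t'^{(1)}$, where
\[
A_{st}=\frac{\Gamma(1-2sx)\,\Gamma(2tx')}{\prod_\pm\Gamma(\frac12-sx+tx'\pm x'')},
\qquad
(A^{-1})_{ts}=\frac{\Gamma(1-2tx')\,\Gamma(2sx)}{\prod_\pm\Gamma(\frac12+sx-tx'\pm x'')}.
\]
The matrix $\bar A$ of the second algebra is obtained by putting bars on
$x,x',x''$.

The function (\ref{exp}) has only integer or half-integer exponents, while the
mixed products $\varphi_t'^{(1)}\varphi_{-t}'^{(2)}$ have irrational ones. So the
mixed products cancel, and (\ref{exp}) equals
$\sum_tc_t'\varphi_t'^{(1)}\varphi_t'^{(2)}$ with
$A^{T}{\rm diag}(c)\,\bar A={\rm diag}(c')$. Equivalently, for all $s$ and $t$,
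\begin{equation}\label{AA}
c_s\bar A_{st}=c_t'\,(A^{-1})_{ts}.
\end{equation}

The $c'_t$ are the coefficients that (\ref{fv}) prescribes at the end point. For
$j'\ne0$ this is clear, since the two products have different exponents. For
$j'=0$ one also inserts the field $L_{-1}^{(1)}f$, which is a combination of
$\partial f$ and $G$. This differentiates only $\varphi^{(1)}$ in (\ref{exp}), and
the two identities together separate $t=\pm1$.

The gamma functions in (\ref{AA}) pair up with integer differences of arguments.
With $(a)_m=\Gamma(a+m)/\Gamma(a)$, the definition of $\ell_m$ gives for all
$m\in\Z$
\begin{equation}\label{R}
R_m(y):=\frac{\ell_{m+1}(y)}{\ell_{m-1}(y)}
=\delta^m\Big(\frac12+\frac{y+m\e_1}\delta\Big)_m,\qquad
R_{-m}(-y)=\frac{(-1)^m}{R_m(y)}.
\end{equation}
Put $D_s(j)=R_{2sj+1}(2sP-Q/2)=\delta^{2sj+1}(2sx)_{2sj+1}$. Using
$(1-a-m)_m=(-1)^m(a)_m$, we turn (\ref{AA}) into
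\begin{equation}\label{key}
c_s\,D_s(j)=-(-1)^{2j'}\,c'_t\,D_t(j')\prod_\pm R_{sj-tj'\pm j''}(sP-tP'\pm P'').
\end{equation}
We also note two consequences of (\ref{R}):
\begin{equation}\label{DD}
D_{-s}(j+s)=\frac{-(-1)^{2j}}{R_{2sj+1}(2sP+Q/2)},\qquad
\frac{D_s(j)}{D_{-s}(j+s)}=-(-1)^{2j}\,\frac{N_{j+s}}{N_j}.
\end{equation}

First apply (\ref{key}) to $\la v_j^*,f(1)f(z)v_j\ra$. Here
$c_s=g_s(j)g_{-s}(j+s)$, $(P',j')=(Q/2,1)$ and $(P'',j'')=(P,j)$. The pole
$1/(1-z)$ gives $c'_{-1}=1$. Since $D_{-1}(j')=-1/2Q$ and $R_1(Q/2)=Q$, we get
\[
g_s(j)\,g_{-s}(j+s)=\frac{R_{2sj+1}(2sP+Q/2)}{2D_s(j)}
=\frac{-(-1)^{\sigma}}{2D_s(j)D_{-s}(j+s)} .
\]
This is non-zero, so $v_j$ has parity $\lfloor j\rfloor$ mod $2$. Starting from the
ground states, we can and do normalize all $v_j$ by
\begin{equation}\label{g}
g_s(j)=\frac{i^{1-\sigma}}{\sqrt2\,D_s(j)},
\end{equation}
which agrees with (\ref{top}).

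\subsection{Three-point coefficients}

Put $J=j_1+j_2+j_3$. A vertex operator of definite parity has $C=0$ unless $J$ lies
in one class modulo $2$. We claim that on this class, in every sector,
\begin{equation}\label{C}
\boxed{\;C(j_1,j_2,j_3)=K\,
i^{(\sigma_1-\sigma_2)\lfloor j_1\rfloor+(2-\sigma_3)\lfloor j_3\rfloor
+2\sigma_3\lfloor J/2\rfloor}\;\frac{L(j_1,j_2,j_3)}{N_{j_1}}\;}
\end{equation}
with a constant $K$ independent of the labels.

To prove it, write $C=\omega L/N_{j_1}$. We display only the shifted label. By
(\ref{ward}) and (\ref{fv}), the continuation from $0$ to $1$ has
\[
c_s=(-1)^{\lfloor j_2\rfloor}g_s(j_3)\,C(j_3+s),\qquad
c_t'=e^{i\pi tj_2}g_t(j_2)\,C(j_2+t),
\]
where the phase comes from $z-1=e^{i\pi}(1-z)$. The continuation from $1$ to
$\infty$ has
\[
c_s=g_s(j_2)\,C(j_2+s),\qquad c_t'=g_{-t}(j_1+t)\,C(j_1+t).
\]
In each case two of the four factors of $L$ coincide for the two shifts, and in the
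other two the indices differ by $2$. Thus (\ref{R}) gives
\begin{align*}
L(j_3+s)&=(-t)^{\sigma_1}L(j_2+t)\prod_\pm R_{sj_3-tj_2\pm j_1}(sP_3-tP_2\pm P_1),\\
L(j_2+s)&=s^{\sigma_3}L(j_1+t)\prod_\pm R_{sj_2-tj_1\pm j_3}(sP_2-tP_1\pm P_3).
\end{align*}
Substitute these relations, (\ref{DD}) and (\ref{g}) into (\ref{key}), and use
$e^{i\pi tj_2}(-1)^{\lfloor j_2\rfloor}=(it)^{\sigma_2}$. All dependence on the
momenta cancels, and there remains
\begin{equation}\label{om}
\omega(j_3+s)=-(-it)^{\sigma_3}\,\omega(j_2+t),\qquad
\omega(j_1+t)=i^{\sigma_1-\sigma_2}s^{\sigma_3}\,\omega(j_2+s).
\end{equation}
These moves connect all triples with the same parity of $J$. The power of $i$ in
(\ref{C}) satisfies (\ref{om}). This proves (\ref{C}).

\section{Comparison of blocks with partition functions in all sectors}

Take modules with momenta $\lambda_1,\dots,\lambda_4,P$, in the sectors fixed by
$j_1,\dots,j_4,j_0$. Choose non-zero vertex operators $Y,Y'$ of the parities for
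which the internal label runs over $j_0+2\Z$, and consider the four-point block
\begin{equation}\label{block}
\la v_{j_1}v_{j_2}v_{j_3}v_{j_4}\ra_{j_0}
=\la v_{j_1}^*,\,Y(v_{j_2})\,q^{L_0+L_0^f-\Delta(P)}\,Y'(v_{j_3})\,v_{j_4}\ra .
\end{equation}
The summand of $\pi_P$ generated by $v_j$ contributes
$q^{j^2/2}\,C(j_1,j_2,j)\,C'(j,j_3,j_4)\,F_j^{(1)}F_j^{(2)}$. By (\ref{om}) the
phase in (\ref{C}) has period $2$ in the first label and in the third label. So
(\ref{block}) is a non-zero constant times the series (\ref{B}). We normalize $Y$
so that this constant is the sign in (\ref{ZB}). Then
\begin{equation}\label{main}
\boxed{\;Z^p_{u,u'}(d|q)=q^{\nu(\nu+2)/8}\,(1-q)^{U+j_2j_3}\,
\la v_{j_1}v_{j_2}v_{j_3}v_{j_4}\ra_{j_0}\;}
\end{equation}
for all $p,u,u'$ and all $d\in\Z$, with labels given by (\ref{labels}),
(\ref{cond}).

The factor $(1-q)^U$ is the usual contribution of the Heisenberg algebra. The factor
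$(1-q)^{j_2j_3}$ is the contraction of two exponentials of the boson which,
together with $f$, realizes $\hat{sl}(2)_2$.

When all $|j_i|\le\frac12$, the fermion can be separated from the NSR algebra. Let
$\Omega\subset\pi_P$ be the subspace killed by all $f_r$ with $r>0$, and let $\Pi$
be the projection onto it along the fermion descendants. The space $\Omega$ is an
NSR Verma module, with two ground states in the R sector. With respect to $L_n^f$,
\begin{equation}\label{ising}
\pi_P={\cal L}_0\otimes\Omega\ \oplus\ {\cal L}_{1/2}\otimes f_{-1/2}\Omega
\quad\text{(NS)},\qquad
\pi_P={\cal L}_{1/16}\otimes\Omega\quad\text{(R)},
\end{equation}
where ${\cal L}_h$ are the irreducible modules of central charge $\frac12$. By the
Ward identities for $L_n^f$, each summand of (\ref{ising}) contributes to
(\ref{block}) an Ising block times a sum over $\Omega$.

The restriction $y$ of $\Pi Y$ to the subspaces $\Omega$ is an NSR vertex operator.
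For $\xi,\xi'$ in these subspaces we show in Appendix B that
\begin{align}
\Pi f_{1/2}Y(\xi)\xi'&=y(f_0\xi)\xi'=i(-1)^{|\xi|}\,y(\xi)f_0\xi',
&(\sigma_1,\sigma_2,\sigma_3)&=(0,1,1),\label{W1}\\
f_0\,y(\xi)\xi'&=y(f_0\xi)\xi'=i(-1)^{|\xi|}\,\Pi Y(\xi)f_{-1/2}\xi',
&(\sigma_1,\sigma_2,\sigma_3)&=(1,1,0).\label{W2}
\end{align}
On $\Omega$ the operator $f_0$ exchanges the two ground states and anticommutes
with all $G_n$. So $y$ is an eigenvector of the simultaneous exchange in both
Ramond modules. These are the \emph{diagonal} vertices, which diagonalize the
chain equations in \cite{BM} and define the Ramond blocks in \cite{HJS,Su}. There
are two of them for each parity. By (\ref{top}) they are interchanged by reversing
the sign of one Ramond momentum.

\subsection{Blocks with two Ramond fields}

Take $p=(0,1)$, $u=u'=(0,0)$, $d=0$ and $\eta=1$. Then $j_1=j_4=0$,
$j_2=-\frac12$ and $j_3=j_0=\frac12$, so (\ref{cond}) holds. The internal module is
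Ramond. The Ising block is the two-point function $(1-q)^{-1/8}$ of the spin field,
and $j_2j_3=-\frac14$. The partition function begins with $1$, so (\ref{main})
becomes
\begin{equation}\label{FRRF}
\boxed{\;Z^{(0,1)}_{(0,0),(0,0)}(0|q)=(1-q)^{U-3/8}\,{\cal F}(q).\;}
\end{equation}
Here ${\cal F}=1+O(q)$ is the NSR block $\la\Phi_1R_2R_3\Phi_4\ra$ built from
diagonal vertices. There are four such blocks, permuted by the sign changes of
$\lambda_2$ and $\lambda_3$. Ours has $j_3=j_0=-j_2$. This means that, when its NS
field is the identity, the right vertex reduces to a two-point function at
$\lambda_3=P$, and the left one at $\lambda_2=-P$. With this convention for the
signs of the Ramond momenta, (\ref{FRRF}) is the first conjecture of \cite{BM}.

\subsection{Blocks with four Ramond fields}

Take $|u|=|u'|=1$ and put $\rho=u_1-u_2$, $\rho'=u_1'-u_2'$. Let either $p=(0,0)$,
$d=0$ or $p=(1,1)$, $d=1$. In both cases $\nu=0$, and for $\eta=1$
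\[
j_1=-\frac\rho2,\qquad j_2=\frac12,\qquad j_3=-\frac12,\qquad j_4=-\frac{\rho'}2 .
\]
The internal module is NS. The label $j$ is even in the first case and odd in the
second. The Ising blocks of four spin fields with internal weights $0$ and
$\frac12$ and leading terms $1$ and $q^{1/2}$ are \cite{BPZ}
$(1-q)^{1/4}{\cal G}$ and $2(1-q)^{1/4}\widetilde{\cal G}$, where
\[
{\cal G}=(1-q)^{-3/8}\sqrt{\frac{1+\sqrt{1-q}}2},\qquad
\widetilde{\cal G}=(1-q)^{-3/8}\sqrt{\frac{1-\sqrt{1-q}}2}
\]
are the $\hat{sl}(2)_2$ factors of \cite{BM}. The power $(1-q)^{1/4}$ cancels
$(1-q)^{j_2j_3}$ in (\ref{main}).

By (\ref{W1}), (\ref{W2}), the sum over $f_{-1/2}\Omega$ is, up to a phase, the sum
over $\Omega$ with $v_{j_2},v_{j_3}$ replaced by $f_0v_{j_2},f_0v_{j_3}$. So both
sums are NSR blocks built from the same two diagonal vertices. For even $j$ the sum
over $\Omega$ runs over integer levels and the other sum over half-integer levels.
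For odd $j$ the roles are exchanged.

It remains to identify the vertices and to fix the relative normalization of the
two sums. Put $\Delta=\Delta(P)$. Appendix B gives the following.
\begin{itemize}
\item For even $j$, the right vertex produces $v_0$ and $f_{-1/2}G_{-1/2}v_0$ in the
ratio $1:(j_3\lambda_3-j_4\lambda_4)/2\Delta$. The values of the left vertex on these
vectors are in the ratio $1:(j_1\lambda_1-j_2\lambda_2)$.
\item For odd $j$, the right vertex produces $f_{-1/2}v_0$ and $G_{-1/2}v_0$ in the
ratio $1:-(j_3\lambda_3+j_4\lambda_4)/\Delta$. The values of the left vertex are in
the ratio $1:2(j_1\lambda_1+j_2\lambda_2)$.
\end{itemize}
For signs $s,t$ take the diagonal vertices whose coefficients on level $\frac12$ are
proportional to $\lambda_2+s\lambda_1$ and $\lambda_3+t\lambda_4$. Denote the
corresponding $\la RRRR\ra$ blocks on integer and half-integer levels by
\begin{equation}\label{norm}
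{\cal F}^{s,t}=1+O(q),\qquad
\widetilde{\cal F}^{s,t}=\frac{(\lambda_2+s\lambda_1)(\lambda_3+t\lambda_4)}{4\Delta}
\,q^{1/2}+O(q^{3/2}).
\end{equation}
Substituting the values of $j_i$ into the ratios above, we obtain from (\ref{main})
\begin{align}
&\boxed{\;Z^{(0,0)}_{u,u'}(0|q)=(1-q)^U\Big({\cal G}\,{\cal F}^{\rho,-\rho'}
+\widetilde{\cal G}\,\widetilde{\cal F}^{\rho,-\rho'}\Big),\;}\label{R0}\\
&\boxed{\;Z^{(1,1)}_{u,u'}(1|q)=(1-q)^U\Big(\widetilde{\cal G}\,{\cal F}^{-\rho,\rho'}
+{\cal G}\,\widetilde{\cal F}^{-\rho,\rho'}\Big).\;}\label{R1}
\end{align}
The overall constants are fixed by the leading terms. Both sides of (\ref{R0}) begin
with $1$. In (\ref{R1}) the two pairs of diagrams with a single cell give, with
$h_\pm=Q/2\pm P$,
\[
\sum_\pm\frac{(h_\pm+\lambda_2-\rho\lambda_1)(h_\pm-\lambda_3-\rho'\lambda_4)}{\pm4Ph_\pm}
=\frac12+\frac{(\lambda_2-\rho\lambda_1)(\lambda_3+\rho'\lambda_4)}{4\Delta},
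\]
which is the coefficient of $q^{1/2}$ on the right.

The signs $(s,t)=(+,+),(-,-),(+,-),(-,+)$ correspond to the blocks
$F_-,F_+,H_-,H_+$ of \cite{BM}, and (\ref{R0}), (\ref{R1}) are the eight relations
conjectured there. One difference should be noted. The half-integer blocks of
\cite{BM} carry other phases: their printed leading coefficients are opposite to
(\ref{norm}), and two of them are evaluated at $-q$. We prove the relations in the
normalization (\ref{norm}). No substitution $q\to-q$ can occur in it, since
exchanging $u_1'$ and $u_2'$ in (\ref{Z}) amounts to $\lambda_4\to-\lambda_4$.

\section{Concluding remarks}

The main results are the product formula (\ref{C}) and the relation (\ref{main}),
with its special cases (\ref{FRRF}), (\ref{R0}), (\ref{R1}). Relation (\ref{main})
explains the restriction on the numbers of coloured cells imposed in \cite{BM}. It
ensures that the external vectors $v_{j_i}$ are ground states. For a general first
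Chern class the higher primaries appear.

Formula (\ref{C}) allows arbitrary labels at all three points, so it applies to
any number of punctures and any channel. By (\ref{DD}) and (\ref{g}), the square of
$v_j$ in the invariant bilinear form is $N_j$ up to a phase, if the ground states
are normalized. So the normalized branching coefficients which enter the all-genus
algorithm of \cite{CWYZ} are $L(j_1,j_2,j_3)/\sqrt{N_{j_1}N_{j_2}N_{j_3}}$, up to
the phase conventions and the overall constant used there.

Our argument compares the sums over coloured diagrams as a whole. It does not
construct the orthogonal basis, labelled by these diagrams, that was suggested in
\cite{BM}.

\appendix

\section{Absence of wall-crossing between the orbifold and its resolution}

We reduce (\ref{int}) to a toric integral, whose jumps are residues at infinity, and
show that these residues vanish. This description of wall-crossing is familiar from
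supersymmetric quantum mechanics \cite{HKY}.

\subsection{Reduction to a toric variety}

Let ${\cal R}$ be the vector space of $\Z_2$-invariant matrices $(B_1,B_2,I,J)$. Let
${\sf G}=GL(n_0)\times GL(n_1)$, with maximal torus ${\sf H}$ of rank $n=n_0+n_1$.
Assume that $\alpha_0\zeta_0+\alpha_1\zeta_1\neq0$ for all non-zero integer vectors
with $0\le\alpha_c\le n_c$. This holds for $\zeta=(1,1)$ and for $\zeta^\eta$. Then
the quotients ${\cal R}/\!/_\zeta{\sf G}$ and ${\cal R}/\!/_\zeta{\sf H}$ are smooth.
They are projective over affine varieties which the subgroup $t_1=t_2$ contracts to
a point. So their fixed loci are compact, and integrals are defined by localization.

The variety ${\cal M}^\zeta$ is the transverse zero locus of the ADHM equations in
${\cal R}/\!/_\zeta{\sf G}$. Martin's formula \cite{Ma} states that an integral over
${\cal R}/\!/_\zeta{\sf G}$ equals the integral over ${\cal R}/\!/_\zeta{\sf H}$ of
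the same class times the product of all roots, divided by the order of the Weyl
group. Its proof uses only push-forwards along a flag bundle and along a closed
embedding. It therefore holds for integrals defined by localization, as in
\cite{HP}. Up to a factor independent of $\zeta$, (\ref{int}) is thus the integral
over ${\cal R}/\!/_\zeta{\sf H}$ of the polynomial
\begin{equation}
\Theta=\prod_{f}\prod_{a\text{ of colour }c_f}\Big(x_a+\frac Q2+\mu_f\Big)
\prod_{a\sim a'}(x_a-x_{a'}+Q)\prod_{a\sim a',\,a\ne a'}(x_a-x_{a'}).
\end{equation}
Here $x_1,\dots,x_n$ are the Chern roots of $V_0\oplus V_1$, and $a\sim a'$ runs over
ordered pairs of the same colour.

Let $w_c$ be the number of $i$ with $p_i=c$. The weights $\beta_l(x)$ of ${\sf H}$ on
${\cal R}$ are $\pm x_a$, each $w_c$ times for $a$ of colour $c$, and $x_a-x_{a'}$,
twice for each ordered pair of different colours. We give every coordinate of
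${\cal R}$ its own equivariant parameter $y_l$. The original integral is recovered
by specialization, because the fixed locus of the original torus is compact. We also
allow any generic stability vector $\theta\in{\mathbb R}^n$. Then the toric integral
is
\begin{equation}\label{toric}
\sum_{B:\ \theta\in{\rm cone}(B)}
\frac{\Theta(x_B)}{\prod_{l\notin B}(\beta_l(x_B)+y_l)} .
\end{equation}
The sum is over bases $B$ formed by the weights, all of which are unimodular, and
$x_B$ solves $\beta_l(x)+y_l=0$ for $l\in B$.

\subsection{Vanishing of the jumps}

A hyperplane spanned by weights has the form $\sum_{a\in A}\theta_a=0$ for a
non-empty subset $A$. Let $h$ be the indicator vector of $A$, and let $\theta$ cross
the hyperplane at a generic point $\theta_0$. The bases which enter or leave
(\ref{toric}) are $B'\cup\{l\}$. Here $B'$ is a basis of the hyperplane whose cone
contains $\theta_0$, and $\beta_l(h)=\pm1$. This sign decides whether the basis
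enters or leaves.

The equations of $B'$ define a line $x=x^0+\tau h$. The terms with given $B'$ add up
to the sum of all residues in $\tau$ of
\begin{equation}\label{line}
\frac{\Theta(x)}{\prod_{l\notin B'}(\beta_l(x)+y_l)}
\end{equation}
on this line. So there is no jump if (\ref{line}) has degree at most $-2$ in $\tau$.

Let $A$ contain $\alpha_c$ indices of colour $c$, and put $m=\alpha_0-\alpha_1$. Let
$\phi_c$ be the number of flavours of colour $c$. The numerator of (\ref{line}) has
degree at most
\[
\sum_c\phi_c\alpha_c+4\sum_c\alpha_c(n_c-\alpha_c),
\]
and the denominator has degree
\[
2\sum_cw_c\alpha_c+4\alpha_0(n_1-\alpha_1)+4\alpha_1(n_0-\alpha_0).
\]
Since $\phi_0+\phi_1=2(w_0+w_1)$, the difference is
\begin{equation}\label{deg}
(\phi_0-2w_0-4d)\,m-4m^2=-2(j_2-j_3)\,\eta m-4m^2 .
\end{equation}

On the segment from $\zeta=(1,1)$ to $\zeta^\eta$ we have $\zeta_0+\zeta_1>0$ and
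$\eta(\zeta_1-\zeta_0)\ge0$. The segment meets the hyperplane of $A$ only if
$(\alpha_0+\alpha_1)(\zeta_0+\zeta_1)=m(\zeta_1-\zeta_0)$, which forces
$\eta m\ge1$. A small generic perturbation of the segment in ${\mathbb R}^n$ crosses
only these hyperplanes, and crosses them one at a time. For each of them condition
(\ref{cond}) bounds (\ref{deg}) by $2|m|-4m^2\le-2$. So all jumps vanish, as claimed.

\section{Ward identities on the lowest levels}

\subsection{The fermion}

Let $\xi,\xi'$ lie in the subspaces $\Omega$. For sectors $(0,1,1)$ the function
$\Pi f(z)Y(\xi)\xi'$ is $O(1/z)$ at infinity and has at most inverse square root
singularities at $0$ and $1$. So it equals $\alpha\,[z(z-1)]^{-1/2}$ with $\alpha$
independent of $z$. For sectors $(1,1,0)$ the same reasoning gives
$\alpha\,(z-1)^{-1/2}$. In both cases the leading coefficients at $\infty,1,0$ are
$\alpha,\alpha,-i\alpha$. Comparison with (\ref{ward}) gives (\ref{W1}) and
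(\ref{W2}).

\subsection{The supercurrent}

Now insert $G(z)$ between ground states. In the two cases the result has the form
\[
\frac{\alpha z+\alpha'}{[z(z-1)]^{3/2}},\qquad
\frac{\alpha z+\alpha'}{z\,(z-1)^{3/2}} .
\]
The leading coefficients at $\infty,1,0$ are $\alpha$, $\alpha+\alpha'$, $i\alpha'$.
We eliminate $\alpha$ and $\alpha'$, replace $G_0$ by $f_0$ using (\ref{top}), and
move $f_0$ to the point $1$ using (\ref{W1}), (\ref{W2}). For the right and left
vertices of Section 4.2 this gives
\begin{align}
\la v_0^*,G_{1/2}\,y'(v_{j_3})v_{j_4}\ra
&=-2(j_3\lambda_3+j_4\lambda_4)\,\la v_0^*,y'(f_0v_{j_3})v_{j_4}\ra,\label{G1}\\
\la v_{j_1}^*,y(v_{j_2})G_{-1/2}v_0\ra
&=-2i(-1)^{\lfloor j_2\rfloor}(j_1\lambda_1+j_2\lambda_2)\,
\la v_{j_1}^*,y(f_0v_{j_2})v_0\ra,\label{G2}
\end{align}
for all choices of $j_i=\pm\frac12$.

Let $j$ be odd. By (\ref{W1}), the last matrix element in (\ref{G1}) is the
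coefficient of $f_{-1/2}v_0$ in $Y'(v_{j_3})v_{j_4}$. The left side of (\ref{G1}) is
$2\Delta$ times the coefficient of $G_{-1/2}v_0$. By (\ref{W2}), the right side of
(\ref{G2}) equals $2(j_1\lambda_1+j_2\lambda_2)\la v_{j_1}^*,Y(v_{j_2})f_{-1/2}v_0\ra$.
These are the ratios used in Section 4.2.

Let $j$ be even. We apply (\ref{G1}), (\ref{G2}) to $f_0v_{j_3}$ and $f_0v_{j_2}$,
which reverses the signs of $j_3$ and $j_2$, and use $f_0^2=\frac12$. Together with
(\ref{W1}), (\ref{W2}) this gives the remaining two ratios:
\begin{align*}
\la v_0^*,G_{1/2}f_{1/2}Y'(v_{j_3})v_{j_4}\ra
&=(j_3\lambda_3-j_4\lambda_4)\,\la v_0^*,Y'(v_{j_3})v_{j_4}\ra,\\
\la v_{j_1}^*,Y(v_{j_2})f_{-1/2}G_{-1/2}v_0\ra
&=(j_1\lambda_1-j_2\lambda_2)\,\la v_{j_1}^*,Y(v_{j_2})v_0\ra .
\end{align*}

\end{document}
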